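\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Range of validity of d'Alembert's paradox and existence of drag
without dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a steady ideal flow must return to a uniform stream
for the arguments of Euler (1745), Borda (1766) and Saint-Venant (1846) to
give a vanishing drag. The flows considered are continuous, conserve energy
locally and may carry any vorticity. For plane and axisymmetric flows Euler's
argument can be completed, and no rate is needed. In three dimensions the
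drag vanishes if the disturbance of the velocity is $o(|x|^{-1/2})$ or belongs
to $L^4$. Both conditions are sharp. Past every smooth body we construct a
continuous weak solution with non-zero drag whose disturbance is
$O(|x|^{-1/2})$ and belongs to weak $L^4$, and which obeys Bernoulli's law
with one and the same constant everywhere.
\end{abstract}

\section{Introduction}

Three of the early arguments for the vanishing of the drag in a steady ideal
flow concern bodies of arbitrary shape, and none of them mentions a velocity
potential. Euler in 1745 divided the flow into thin fillets and found that a
fillet which recovers its original velocity exerts no force. Borda in 1766
remarked that the work of the drag would have to increase the live force
(kinetic energy) of the fluid, which cannot happen in a steady state.
Saint-Venant in 1846 turned this remark into a general statement about ideal
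fluids. In their study of these texts, Grimberg, Pauls and Frisch conclude
that Euler came technically close to a proof but lacked a correct picture of
the global flow, and that the general formulation is due to
Saint-Venant.\footnote{Grimberg, Pauls and Frisch, 2008. All our historical
statements about these three authors are taken from that paper.}

What is left unspecified in the three arguments is the behaviour of the flow
at large distances. For potential flow this does not matter, since the
disturbance then automatically decays fast. For rotational flow the usual
balance over a large sphere succeeds if one assumes that the disturbances of
velocity and pressure are $o(|x|^{-1})$. One may ask how much of this
assumption is needed, and whether mere convergence to a uniform stream would
do.

We answer this question for continuous flows which conserve energy locally, a
class that contains all classical solutions. In the plane and around an axis,
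the two geometries used by Euler and d'Alembert, convergence of the velocity
is enough (Theorem~\ref{t:sym}). Without symmetry it is enough that the
disturbance of the velocity be $o(|x|^{-1/2})$, or that its fourth power be
integrable (Theorem~\ref{t:rate}). Nothing is assumed about the pressure at
infinity. At the rate $O(|x|^{-1/2})$ the paradox fails, for every body
(Theorem~\ref{t:drag}). Thus a flow can be steady, continuous, uniform at
infinity and free of any dissipation, and still exert a drag.

Section~\ref{s:modern} fixes the setting and recalls what is known.
Section~\ref{s:euler} completes Euler's argument and Section~\ref{s:borda}
that of Borda. The counterexample is stated in Section~\ref{s:venant}. It is
reduced to the construction of a mean flow in Section~\ref{s:nash}, and the
mean flow is built in Section~\ref{s:wake}. Section~\ref{s:conclusion} sums up
and says what remains open.

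Our debts should be stated at the outset. For smooth flows the idea behind
Theorem~\ref{t:sym} is familiar, and we include the theorem because it
delimits the other two.\footnote{Transport along streamlines also underlies
the rigidity theorem of Hamel and Nadirashvili, 2019.} The counterexample uses
convex integration, which goes back to Nash, Kuiper and Gromov and was brought
to the Euler equations by De~Lellis and Sz\'ekelyhidi. Steady weak solutions
were obtained in this way by Choffrut and Sz\'ekelyhidi, and H\"older
continuous ones by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas. For unsteady
continuous flows the local energy balance was controlled by Isett and by
De~Lellis and Kwon.\footnote{Nash, 1954; Kuiper, 1955; Gromov, 1986; De~Lellis
and Sz\'ekelyhidi, 2009, 2013; Choffrut and Sz\'ekelyhidi, 2014; Enciso
\textit{et al.}, 2025; Isett, 2022; De~Lellis and Kwon, 2022.} We need
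continuity, Bernoulli's law and a prescribed decay at the same time, and we
therefore prove the required version in full.

\section{Modern setting of the drag problem}
\label{s:modern}

The body $K$ is the closure of a bounded smooth domain, with connected exterior
$\Omega$ and unit normal $n$ pointing into the fluid. The dimension is three
unless the contrary is stated. The density is one and the velocity of the stream is
the unit vector $e$ along the $x_1$ axis. We write $x=(x_1,y)$, $\varrho=|y|$
and $\jb{x}=(1+|x|^2)^{1/2}$. The notation $a\lesssim b$ means $a\le Cb$, and
$a\asymp b$ means $a\lesssim b\lesssim a$.

By a \emph{conservative flow} we mean a pair $(u,p)$, continuous on
$\overline\Omega$, with $u\cdot n=0$ on $\partial K$ and
\begin{equation}
\dv u=0,\qquad \dv(u\otimes u+pI)=0,\qquad \dv(Hu)=0,\qquad
H=p+\tfrac12|u|^2,
\label{euler}
\end{equation}
in the sense of distributions in $\Omega$. The third equation says that no
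live force is lost. It follows from the first two for $C^1$ solutions, and
even for solutions that are locally H\"older continuous with exponent above
$1/3$.\footnote{Constantin, E and Titi, 1994; Duchon and Robert, 2000.} The
drag is $D=-\oint_{\partial K}p\,n_1$.

Let $v=u-e$ be the disturbance. By \eqref{euler} the field
\begin{equation}
J=Hu-(u_1u+pe)+\tfrac12u=\tfrac12|v|^2e+J',\qquad
J'=\bigl(p+\tfrac12|v|^2\bigr)v,
\label{J}
\end{equation}
has no divergence, and $J\cdot n=-p\,n_1$ on $\partial K$. For every smooth
$\varphi$ with compact support we thus have
\begin{equation}
\int_\Omega J\cdot\nabla\varphi=\oint_{\partial K}\varphi\,p\,n_1 ,
\label{balance}
\end{equation}
and the right-hand side is $-D$ if $\varphi=1$ on $K$. This is the modern form
of Borda's argument: the drag is the flux of live force to infinity. The use
of large spheres gives $D=0$ when $v$ and $p$ are $o(|x|^{-1})$, which covers
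potential flow.\footnote{For potential flow see Serrin, 1959 and Landau and
Lifshitz, 1987:~\S~11; for its subsonic counterpart, Finn and Gilbarg, 1957.}

The familiar ideal flows with drag give up one of the premises. In the flows of
Helmholtz and Kirchhoff the dead water extends to infinity, so that $v$ does
not tend to zero.\footnote{For the shape of such wakes see Levinson, 1946 and
Li \textit{et al.}, 2026.} In Onsager's theory of turbulence energy is
dissipated, even without viscosity.\footnote{Quan and Eyink, 2022, 2025.} Here
we keep both the decay of $v$ and the conservation of energy.

\section{Euler's fillets (1745) and flows with a symmetry}
\label{s:euler}

Euler's hypothesis was that each fillet regains its first direction and speed.
With a symmetry, neighbouring fillets remain neighbours, and the hypothesis
determines the distant flow.

\begin{theorem}
\label{t:sym}
Let a conservative flow be plane, or axisymmetric about the $x_1$ axis with
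or without swirl. If $u\to e$ as $|x|\to\infty$, then the flow is irrotational
outside a bounded set and $D=0$.
\end{theorem}

\begin{proof}
Choose $R$ such that $K$ lies in $|x|<R$ and $|v|\le1/10$ for $|x|\ge R$. In
this outer region of the plane, or of the open meridian half-plane, there is a
$C^1$ stream function $\psi$, and $(x_1,\psi)$ are local $C^1$ coordinates. In
these coordinates $\dv(fu)=0$ reads $\partial f/\partial x_1=0$. Hence $H$ is
constant along the streamlines, that is, the level curves of $\psi$. Their
slopes are at most $1/9$. The streamline through a point with $|x|>2R$ and
$x_1\ge0$ therefore runs downstream to infinity without leaving the outer
region. We consider such points; for $x_1\le0$ one goes upstream instead.

In the plane, write $H=h(\psi)$ in a fillet around the streamline
$\psi=\psi_0$, and translate the flow by points which go to infinity along
this streamline. On a small disc the translated velocities converge uniformly
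to $e$, and the pressures to $h(\psi_0+x_2)-\frac12$. The momentum equation
passes to the limit, so $h$ is constant near $\psi_0$. Thus $H$ is constant for
$|x|>2R$, where the momentum equation becomes
\begin{equation}
\dv\Sb(u)=0,\qquad \Sb(u):=u\otimes u-\tfrac12|u|^2I .
\label{S}
\end{equation}
These are the Cauchy--Riemann equations for $(u_1-iu_2)^2$. Hence $u_1-iu_2$
is holomorphic and $v=O(|x|^{-1})$. After adding a constant to $p$ we have
$J=O(|x|^{-2})$, and $D=0$.

Around an axis, let $\psi$ vanish on the downstream half-axis. Since
$\partial_\varrho\psi=\varrho u_1$, we have $2\psi/\varrho^2\to1$ uniformly as
$x_1\to\infty$, so each streamline approaches a finite positive radius. Testing
the momentum equation with $\varphi\,e\times x$, for axisymmetric $\varphi$,
gives $\dv(\varrho u_\theta\,u)=0$. So $\varrho u_\theta$ is constant on the
streamline; it tends to zero, and hence vanishes. Translation along the axis
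shows as before that $H$ is constant for $|x|>2R$. Equation \eqref{S} is now the
Cauchy--Riemann system for $(u_1-iu_\varrho)^2$ with a right-hand side
$O(|u|^2/\varrho)$. Consequently $u\in W^{1,2}_{\rm loc}$ off the axis, and
\eqref{S} gives $u\times\operatorname{curl}u=0$. The vorticity is orthogonal to
$u\ne0$, so it vanishes. The axis is removable because $u$ is bounded. Thus $v$
is a decaying harmonic gradient, $v=O(|x|^{-2})$, $J=O(|x|^{-4})$ and $D=0$.
\end{proof}

\section{Borda's live forces (1766) and the critical decay}
\label{s:borda}

A heuristic remark suggests what to expect without symmetry. A wake of width
$W$ carries a fixed flux of live force if its velocities are of order $1/W$.
It can widen only through these same velocities, so that $dW/dx_1\lesssim1/W$
and $W\lesssim|x_1|^{1/2}$. The natural control volumes are therefore the long
cylinders
\[
B_W=\{x\in\Omega:\ |x_1|<W^2,\ |y|<W\}.
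\]

\begin{theorem}
\label{t:rate}
A conservative flow in three dimensions has $D=0$ if $v\in L^4(\Omega)$, or if
$v=o(|x|^{-1/2})$ as $|x|\to\infty$.
\end{theorem}

\begin{proof}
\emph{The pressure.} We have $v\in L^q$, with $q=4$ or $q=8$. Extend $v$ by
zero to $K$ and let $p_0=\sum R_iR_j(v_iv_j)\in L^{q/2}(\R^3)$, where the $R_i$
are the Riesz transforms. Then $h=p-p_0$ is harmonic in $\Omega$ and
\[
\nabla h=-\dv(v\otimes e+v\otimes v+p_0I).
\]
The mean value property gives $\nabla h\to0$ at infinity, so
$h=c_0+c_1/|x|+O(|x|^{-2})$. Test the last equation with $\nabla\varphi$, where
$\varphi$ has compact support and equals one near $K$. The linear term gives
zero because $\dv v=0$, and the other two give zero by the definition of $p_0$.
Hence $c_1=0$. After subtracting $c_0$ from $p$,
\begin{equation}
|p|\le|p_0|+C\jb{x}^{-2}\quad\hbox{in }\Omega .
\label{p}
\end{equation}

Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$ and supported in
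$(-2,2)$. Put $\varphi_W=\chi(x_1/W^2)\chi(|y|/W)$.

\emph{The case $v\in L^4$.} By \eqref{p}, $p\in L^2$ and so $J'\in L^{4/3}$.
The support $A$ of $\nabla\varphi_W$ has volume $O(W^4)$ and recedes to
infinity. By \eqref{balance} and H\"older's inequality,
\[
|D|\lesssim W^{-2}\int_A|v|^2+W^{-1}\int_A|J'|
\lesssim\|v\|_{L^4(A)}^2+\|J'\|_{L^{4/3}(A)}\longrightarrow0 .
\]

\emph{The case $v=o(|x|^{-1/2})$.} The ends of the cylinder are harmless, since
\begin{equation}
W^{-2}\int_{B_{2W}\cap\{|x_1|\ge W^2\}}|v|^2=o(1).
\label{ends}
\end{equation}
The hypothesis does not directly control the flux through the side, and must
first be improved. Set
\[
E(W)=\frac1W\int_{B_W}\frac{|v|^2}{\jb{x_1}^{1/2}},\qquad
Q(W)=\frac1W\int_{B_{2W}}|J'|,\qquad
M(W)=\sup_{j\ge0}2^{-j/2}E(2^jW).
\]
We have $\int_{|y|<W}|v|^2dy\lesssim\min(W,W^2/|x_1|)$. Therefore
$E(W)\lesssim W^{1/2}$, and $M(W)$ is finite.

Apply \eqref{balance} to
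$\varphi=\varphi_W\,W^{-1}\int_0^{x_1}\jb{s}^{-1/2}ds$. This function is
$O(1/W)$ on $K$ and its gradient is $O(1/W)$ everywhere. Moreover
$\partial_1\varphi=\varphi_WW^{-1}\jb{x_1}^{-1/2}$, up to a term $O(W^{-2})$
supported in the ends. With \eqref{ends} we find
\begin{equation}
E(W)\le CQ(W)+o(1).
\label{EQ}
\end{equation}

To estimate $Q$ we use the weight
\[
\varpi=\jb{x_1}^{1/2}\min\bigl\{1,\ (W^2/|x_1|)^{7/8},\ (W/|y|)^{7/4}\bigr\}.
\]
The three functions in braces are Muckenhoupt $A_1$ weights, with constants
independent of $W$. So are their minimum and $\jb{x_1}^{-1/2}$. A quotient of
two $A_1$ weights is an $A_2$ weight. The Riesz transforms are therefore
bounded on $L^2(\varpi\,dx)$, uniformly in $W$.\footnote{Coifman and
Fefferman, 1974; Stein, 1993: Chap.~V.} Given $\eta>0$, we have
$|v|^2\le\eta^2/\jb{x_1}$ outside a bounded set. Using \eqref{p} and splitting
$\Omega$ into $B_W$ and the sets $B_{2^jW}\setminus B_{2^{j-1}W}$, we get
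\[
\frac1W\int_\Omega(p^2+|v|^4)\,\varpi
\le\frac{C_\eta}W+C\eta^2\sum_{j\ge0}2^{-3j/4}E(2^jW)
\le\frac{C_\eta}W+C\eta^2M(W).
\]
Since $\varpi\asymp\jb{x_1}^{1/2}$ on $B_{2W}$, the Cauchy--Schwarz inequality
gives
\begin{equation}
Q(W)\le CE(2W)^{1/2}\bigl(C_\eta/W+\eta^2M(W)\bigr)^{1/2}
\le C\eta M(W)+C'_\eta/W ,
\label{QM}
\end{equation}
with $C$ independent of $\eta$. Now use \eqref{EQ} and \eqref{QM} at the scales
$2^jW$, and note that $M(2^jW)\le2^{j/2}M(W)$.\footnote{A dyadic iteration of
the local energy balance is used for self-similar flows by Chae and Shvydkoy,
2013.} The result is $M(W)\le C\eta M(W)+o(1)$. Fixing $\eta$ small, we obtain
$M(W)\to0$ and then $Q(W)\to0$. Finally \eqref{balance} with
$\varphi=\varphi_W$ gives $|D|\le CQ(W)+o(1)\to0$.
\end{proof}

\section{Saint-Venant's formulation (1846) and a counterexample}
\label{s:venant}

Saint-Venant asserted that the drag vanishes in every steady flow of an ideal
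fluid. For continuous weak solutions this cannot hold without a condition such
as those of Theorem~\ref{t:rate}, even if the flow conserves energy and is
uniform at infinity.

\begin{theorem}
\label{t:drag}
For every body $K\subset\R^3$ and every $\ep_0>0$ there is $D_0>0$ with the
following property. For each $D\in[-D_0,D_0]$ there is a conservative flow past
$K$ which exerts the force $De$ and such that
\begin{enumerate}
\item[(i)] $p+\frac12|u|^2=\frac12$ everywhere;
\item[(ii)] $|u-e|+|p|\le C(1+|x_1|+|y|^2)^{-1/2}$;
\item[(iii)] $u$ is smooth and irrotational in a stream tube containing $K$,
and differs from the classical potential flow by at most $\ep_0$ throughout
$\Omega$.
\end{enumerate}
\end{theorem}

By (ii), $v=O(|x|^{-1/2})$, and $v$ lies in weak $L^4$ and in every $L^q$ with
$q>4$. Both parts of Theorem~\ref{t:rate} are thus sharp.

The proof occupies this section and the next two. If a continuous field $u$ is
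tangent to $\partial K$ and $\dv u=0$, $\dv\Sb(u)=0$, then $p=\frac12(1-|u|^2)$
makes it a conservative flow.\footnote{For smooth fields these are the
equations of Beltrami flows; cf.\ Nadirashvili, 2014 and Chae and Constantin,
2015.} We shall first prescribe the local means of $u$ and $\Sb(u)$, and add the
fluctuations afterwards.

A \emph{state} is a pair $z=(\bar u,S)$ of a vector and a symmetric matrix. A
field of states is \emph{solenoidal} if $\dv\bar u=0$ and $\dv S=0$. When
$\tr S<0$ we put
\[
r=(-2\tr S)^{1/2},\qquad \hat z=(\bar u/r,\ S/r^2+I/2).
\]
The point $\hat z$ lies in the eight-dimensional affine space of pairs formed
by a vector and a symmetric matrix of trace one. If $z=(u,\Sb(u))$, then $r=|u|$
and $\hat z=(a,a\otimes a)$ with $a=u/|u|$.

For a unit vector $t$ and $0<\gamma\le1/2$, let $\mathcal C(t,\gamma)$ be the
cap of unit vectors $a$ with $|a-t|<\gamma$. We call $z$
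\emph{$(t,\gamma)$-admissible} if $\hat z$ is interior to the convex hull of
the points $(a,a\otimes a)$, $a\in\mathcal C(t,\gamma)$. An interior point is
interior to the hull of finitely many of them, so the condition is open in
$(z,t,\gamma)$.

We need a criterion for narrow caps. Let $1/2\le|b|\le2$, $t=b/|b|$ and
$\Pi=I-t\otimes t$. To an increment $(w,\Sigma)$ of the state $(b,\Sb(b))$ we
attach the four numbers
\begin{equation}
k=-t\cdot\Sigma t,\qquad m=-2\,b\cdot w,\qquad
\alpha_1=|\Pi\Sigma t|+|\Pi w|,\qquad \alpha_2=|\Pi\Sigma\Pi| .
\label{four}
\end{equation}

\begin{lemma}
\label{l:cap}
There is an absolute constant $c>0$ such that, if $k,m>0$ and
\begin{equation}
m\le ck,\qquad k^2\le cm,\qquad \alpha_1\le c\sqrt{km},\qquad \alpha_2\le cm,
\label{crit}
\end{equation}
then $(b+w,\Sb(b)+\Sigma)$ is $(t,2\delta)$-admissible, where
$\delta=\sqrt{m/k}$.
\end{lemma}

\begin{proof}
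By homogeneity we may take $b=t$. On the affine space of pairs $(a,M)$ use the
coordinates
\[
\Bigl(\frac{\Pi a}{\delta},\ \frac{\Pi M\Pi}{\delta^2},\
\frac{\Pi a-\Pi Mt}{\delta^3},\ \frac{1-2\,t\cdot a+t\cdot Mt}{\delta^4}\Bigr).
\]
Let $a$ be the unit vector near $t$ with $\Pi a=\delta\zeta$, where
$|\zeta|\le\sqrt3$. It lies in $\mathcal C(t,2\delta)$, and $(a,a\otimes a)$ has
the coordinates
\[
\bigl(\zeta,\ \zeta\otimes\zeta,\ \tfrac12|\zeta|^2\zeta,\
\tfrac14|\zeta|^4\bigr)+O(\delta^2).
\]
The mean of the leading term over the disc is $P_0=\frac34(0,\Pi,0,1)$. Its eight
components and the constant $1$ are linearly independent functions of $\zeta$,
so $P_0$ is interior to the convex hull of its values. Hence a fixed ball
around $P_0$ lies in the hull of the cap for all small $\delta$. The hull also
contains the origin, which corresponds to $a=t$.

For the given state, $r^2=1-2\tr\Sigma=1+O(k)$, and $\hat z=(a,M)$ with
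\[
a=(t+w)/r,\qquad M=\bigl(t\otimes t+\Sigma-(\tr\Sigma)I\bigr)/r^2 .
\]
Thus $r^2\Pi M\Pi=k\Pi+O(\alpha_2)$, $r^2\,t\cdot Mt=1+O(\alpha_2)$ and
$r\,t\cdot a=1-m/2$. It follows that
\[
1-2\,t\cdot a+t\cdot Mt=(1-t\cdot a)^2+t\cdot Mt-(t\cdot a)^2
=O(k^2)+m\,(1+O(c)).
\]
With $\theta=k/\delta^2=k^2/m\le c$, the coordinates of $\hat z$ are therefore
$\frac43\theta\,(P_0+O(c))$. For small $c$ this point is interior to the hull.
\end{proof}

\section{Nash's corrugations (1954) and flows of constant head}
\label{s:nash}

For any function $\psi$ and any antisymmetric matrix field $B$, the fields
\begin{equation}
\mathcal W(\psi,B)_i=\sum_a\partial_a(\psi B_{ia}),\qquad
\mathcal A(\psi,B)_{ij}=\sum_{a,c}\partial_a\partial_c(\psi B_{ia}B_{jc})
\label{pot}
\end{equation}
have no divergence, and the second is symmetric. They allow us to pass from
admissible states to true flows. The third dimension enters through the fact
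that any two velocities have a common normal.\footnote{This fact is used in the
same way by Choffrut and Sz\'ekelyhidi, 2014.}

\begin{lemma}
\label{l:nash}
Let $z,t,\gamma$ be continuous on an open set $Z\subset\R^3$, with $z$ bounded
and $z(x)$ $(t(x),\gamma(x))$-admissible at each point. Then there is a
continuous field $u$ on $Z$ with $|u-rt|\le4\gamma r$, such that
$(u,\Sb(u))-z$, extended by zero, is solenoidal in $\R^3$.
\end{lemma}

\begin{proof}
It suffices to perform one stage. By this we mean finding continuous $z',t'$
such that $t'\in\mathcal C(t,\gamma)$, $z'$ is $(t',\gamma/2)$-admissible,
$|r'-r|\le\gamma r/2$, and $z'-z$ extended by zero is solenoidal. On iteration,
$t_n$ and $r_n$ converge uniformly, with $|t_\infty-t|\le2\gamma$ and
$|r_\infty-r|\le2\gamma r$. Since the caps shrink, $z_n$ converges uniformly to
$(u,\Sb(u))$, where $u=r_\infty t_\infty$.

\emph{Decomposition.} By symmetry, the mean of $(a',a'\otimes a')$ over
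$a'\in\mathcal C(a,\lambda)$ equals $A_\lambda(a,a\otimes a)$, where
\[
A_\lambda(a,M)=\bigl(c_1a,\ c_2M+(1-c_2)I/3\bigr)
\]
and $c_1,c_2\to1$ as $\lambda\to0$. This mean is interior to the hull of the
cap, since no non-zero affine function vanishes on the cap. Choose a continuous
function $0<\lambda(x)\le\gamma(x)/2$, so small that $A_\lambda^{-1}\hat z(x)$
is still interior to the hull of $\mathcal C(t(x),\gamma(x))$. Let $Y(x,a)$ be
the state with speed $r(x)$ and with $\hat Y=A_{\lambda(x)}(a,a\otimes a)$. By
openness and compactness there is a continuous $0<\epsilon(x)\le1$ such that,
for every unit $a$, each state within $\epsilon(x)$ of $Y(x,a)$ is
$(a,\gamma(x)/2)$-admissible and has $|r'-r|\le\gamma r/2$.

Near any point, $A_\lambda^{-1}\hat z$ is a convex combination, with continuous
weights, of $(t,t\otimes t)$ and of finitely many fixed points of the cap. The
first weight can be taken positive. A partition of unity gives
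\begin{equation}
z(x)=\nu_0(x)\,Y(x,t(x))+\sum_{j\ge1}\nu_j(x)\,Y(x,a_j).
\label{dec}
\end{equation}
Here the weights are continuous and non-negative, their sum is one, and
$\nu_0>0$. For $j\ge1$ their supports are compact and locally finite in $Z$, and
the constant vector $a_j$ belongs to $\mathcal C(t(x),\gamma(x))$ on
$\supp\nu_j$.

\emph{Merging two terms.} Suppose that the first terms of \eqref{dec} have been
replaced by a single one, $\bar\nu\,Y(x,\bar t)$, with $\bar\nu>0$ and with
$\bar t\in\mathcal C(t,\gamma)$ continuous. Let $\nu Y(x,a)$ be the next term,
and let $\eta>0$. We claim that there is a continuous $\bar t'$, equal to $\bar t$
where $\nu=0$ and lying on the arc from $\bar t$ to $a$ elsewhere, such that
\begin{equation}
(\bar\nu+\nu)\,Y(x,\bar t')-\bar\nu\,Y(x,\bar t)-\nu\,Y(x,a)
\label{merge}
\end{equation}
is uniformly within $C\eta$ of a smooth solenoidal field supported in a
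prescribed neighbourhood of $\supp\nu$. The constant $C$ depends only on
$\sup r$.

Cover $\supp\nu$ by small open cubes, with overlap at most eight, on each of which
$\bar t$ oscillates by less than $\eta$. For each cube choose a unit vector
$\xi$ with $\xi\cdot a=0$ and $|\xi\cdot\bar t|\le\eta$ on the cube. Because
$\bar t\cdot a>0$ on $\supp\nu$, this inequality persists when $\bar t$ is moved
along the arc towards $a$. We may therefore split $\nu$ by a partition of unity
and treat the cubes one after another. For a single cube, define the
$1$-periodic loop
\[
\Gamma(x,s)=\frac{(1-h)\bar t+ha}{|(1-h)\bar t+ha|},\qquad
h(x,s)=\min\Bigl\{1,\ \frac1\eta\Bigl(\frac{\nu}{\bar\nu+\nu}
-2\operatorname{dist}(s,\mathbb Z)\Bigr)_+\Bigr\}.
\]
Up to $\eta$, the loop spends the fraction $\nu/(\bar\nu+\nu)$ of its period at
$a$ and the rest at $\bar t$. Put $\Gamma(x,s)$ for $\bar t'$ in \eqref{merge}.
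The result is a continuous function of $(x,s)$, with compact support in $x$,
whose mean in $s$ is $O(\eta)$. Its values are within $O(\eta)$ of the space
\[
\Lambda_\xi=\{(w,\Sigma):\ w\cdot\xi=0,\ \Sigma\xi=0\}.
\]
Up to a uniform error $O(\eta)$ it is thus a finite sum of terms
$\phi(x)\cos(2\pi ls+s_0)\,z_0$. Here $\phi$ is smooth and supported in the
cube, $l\ge1$, and $z_0$ is $(d,0)$ or $(0,d\otimes d)$ with $d\perp\xi$; such
elements span $\Lambda_\xi$. Now set $s=L\,\xi\cdot x$ and
$\bar t'=\Gamma(x,L\,\xi\cdot x)$. With $B=d\otimes\xi-\xi\otimes d$ we have
$B\xi=d$. Integrating the cosine once or twice, we see that each term is a
field of the form \eqref{pot}, up to $O(1/L)$. For large $L$ the claim follows.

\emph{End of the stage.} Merge the terms of \eqref{dec} in succession, with
locally finite neighbourhoods and with the $j$th error below
$2^{-j}\epsilon(x)$. Caps are geodesically convex, so the directions stay in
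$\mathcal C(t,\gamma)$. Locally the process ends after finitely many steps. It
yields a continuous $t'$, and a state $z'$ within $\epsilon$ of $Y(x,t')$. The
difference $z'-z$ is a series of compactly supported solenoidal fields whose
partial sums are uniformly bounded. By dominated convergence it is solenoidal in
$\R^3$.
\end{proof}

\section{Lagally's force (1922) and the construction of the wake}
\label{s:wake}

It remains to find a solenoidal field of states which is a potential flow near
the body, exerts the force $De$, and satisfies \eqref{crit} outside a stream
tube. We use three small parameters $\ep,\ell,\kappa$, chosen in this order,
each small in terms of the preceding ones. The equations are invariant under
dilation. We may thus suppose that the body is $\ell K$, with $K$ in the unit
ball. Implicit constants depend only on $K$, unless indicated.

\subsection*{Tubes under tension}

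Put $X=\ep^2x_1$ and $\tau=\jb{X}$. Foliate the region $\varrho\ge2$ by the
surfaces of revolution
\begin{equation}
\varrho^2=4+100\,qN,\qquad N=\bigl(X^2+(1-q)^{-2}\bigr)^{1/2},\qquad 0\le q<1 .
\label{tubes}
\end{equation}
Then $N\asymp\tau+\varrho^2$ everywhere, and $N\asymp\tau$ for $q\le3/4$. Let a
dot denote $\partial/\partial x_1$ at fixed $q$, and set
\[
V=e+\dot\varrho\,e_\varrho,\qquad
\sigma=\frac{\partial q}{\partial(\varrho^2)}
=\frac1{100\,\bigl(N+q(1-q)^{-3}/N\bigr)},\qquad k_1=\kappa q\sigma .
\]
We have $|\dot N|\le\ep^2$ and $0\le\ddot N\le\ep^4/N$. Since
$\varrho\dot\varrho=50q\dot N$ and
$\varrho\ddot\varrho=50q\ddot N-\dot\varrho^2$, and since $(1-q)^{-1}\le N$,
\begin{equation}
|\dot\varrho|\lesssim\ep^2N^{-1/2},\qquad
|\varrho\ddot\varrho|\lesssim\ep^4/N,\qquad
(1-q)/N\lesssim\sigma\le1/N .
\label{slope}
\end{equation}
For any function $f(x_1,q)$,
\begin{equation}
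\dv(f\sigma V)=\sigma\dot f,\qquad
\dv\bigl(f\,e_\varrho/(2\varrho)\bigr)=\sigma\,\partial_qf .
\label{divs}
\end{equation}

Treat each surface as a membrane with a meridional tension and a hoop stress:
\[
\Sigma_1=-k_1\bigl(V\otimes V+\varrho\ddot\varrho\;
e_\theta\otimes e_\theta\bigr).
\]
Here $\dv(k_1V)=0$, $V\cdot\nabla V=\ddot\varrho\,e_\varrho$ and
$\dv(f\,e_\theta\otimes e_\theta)=-f\,e_\varrho/\varrho$. Hence
$\dv\Sigma_1=0$.

The mean velocity must be slightly reduced where there are fluctuations. Let
$\vartheta(q)$ be smooth, equal to $0$ for $q\le2/5$ and to $1$ for $q\ge3/5$.
Define
\[
P(x_1,q)=\int_0^q\frac{q'\,dq'}{N(x_1,q')},\qquad P_\infty=P(x_1,1),\qquad
w_1=\frac{\kappa\ep^2}2\Bigl(-\frac{q\sigma}N\,V
+\frac{\dot P-\vartheta\dot P_\infty}{2\varrho}\,e_\varrho\Bigr).
\]
Integration from $0$ when $q\le3/5$, and from $1$ when $q\ge3/5$, gives
$|\dot P-\vartheta\dot P_\infty|\lesssim\ep^2q(1-q)/N^2$. By \eqref{slope} and
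\eqref{divs},
\begin{equation}
w_1=-\frac{\ep^2k_1}{2N}\bigl(V+O(\ep^2)\bigr),\qquad
\dv w_1=-g_1,\qquad
g_1=\tfrac12\kappa\ep^2\sigma\,\vartheta'(q)\,\dot P_\infty .
\label{w1}
\end{equation}
The source $g_1$ is odd in $x_1$ and satisfies $|g_1|\lesssim\kappa\ep^4\tau^{-3}$.
It is supported in $2/5\le q\le3/5$, a region whose cross-sections have area
$O(\tau)$. Both $w_1$ and $\Sigma_1$ vanish on $\varrho=2$, and we extend them by
zero inside.

\subsection*{Sources and the force on the body}

The classical potential flow past $\ell K$ is $e+v_0$, where
\[
v_0=\ell^3\,\nabla(d\cdot x/|x|^3)+O(\ell^4|x|^{-4})\qquad(|x|\ge2\ell).
\]
The dipole $d$ is not zero. Indeed, by Green's formula, $4\pi d_1$ is the volume
of $K$ plus its added mass.\footnote{Taylor, 1928.} Fix a small ball, centred on
the circle $x_1=0$, $q=1/2$, in which $2/5<q<3/5$ for all $\ep\le1$. No
directional derivative of $d\cdot x/|x|^3$ is constant in this ball, by
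analyticity and decay. Hence there are smooth vector fields $G_1,G_2,G_3$,
supported in the ball, with
\[
\int\nabla(d\cdot x/|x|^3)\,\dv G_i=e_i .
\]

For $\mu\in\R^3$ with $|\mu|\le\kappa\ep^3$, set $G=\sum\mu_iG_i$ and
$g=g_1+\dv G$. Then $\int g=0$ and $|g|\lesssim\kappa\ep^3\tau^{-3}$. Let
\[
b=e+v_0+\nabla\phi,\qquad \Delta\phi=g\ \hbox{ in }\Omega,\qquad
\partial_n\phi=0\ \hbox{ on the body},
\]
where $\phi$ is the Newtonian potential of $g$ plus a decaying harmonic
function. Both $\|g\|_{L^1}$ and $\sup\jb{x}^3|g|$ are at most $C_\ep\kappa$.
Splitting the Newtonian integral at distance $\jb{x}/2$ from $x$ gives
$|\nabla\phi|\le C_{\ep,\ell}\,\kappa\jb{x}^{-2}$. For $\ell$ and then $\kappa$
small we thus have
\begin{equation}
|b-e|\le\ep^4\jb{x}^{-2}\qquad(\varrho\ge1/4).
\label{b}
\end{equation}
The field $b$ is harmonic for $1/4<\varrho<6$. In the shell $1/2\le\varrho\le5$
its derivatives therefore obey the same bound, up to constants.

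Since $b$ is a gradient, $\dv\Sb(b)=bg$. With the pressure $\frac12(1-|b|^2)$, the
force on the body is $F=-\oint\Sb(b)n$. The flux of $\Sb(b)$ through a large
sphere tends to zero. For the part quadratic in $b-e$ this follows from
\eqref{b}. Because $b$ is a gradient, the flux of the linear part is $e$ times
the integral of $g$ inside the sphere. We obtain Lagally's
formula\footnote{Lagally, 1922.}
\begin{equation}
F=\int bg=\int(b-e)g
=\ell^3\mu+O(\ell^4|\mu|)+O(\ell^3\kappa\ep^4)+O_{\ep,\ell}(\kappa^2).
\label{F}
\end{equation}
The errors come respectively from the remainder in $v_0$, from $\int v_0g_1$ and
from $\int g\nabla\phi$. Their sum is continuous in $\mu$ and, with our order of
choices, at most $\frac12\ell^3\kappa\ep^3$. By Brouwer's theorem, for each
$|D|\le\frac12\ell^3\kappa\ep^3$ there is $\mu$ with $|\mu|\le\kappa\ep^3$ and
$F=De$. We fix this $\mu$.

\subsection*{Transmission of the force to infinity}

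The force $bg$ on the sources must be balanced by a stress. Let $\mathcal M$ be
the region $1/4<q<3/4$, and let the index $\perp$ denote components along $y$. We
claim that there is a continuous symmetric $T$, vanishing outside $\mathcal M$,
with $\dv T=-bg$ and
\begin{equation}
|T_{11}|\lesssim\kappa\ep\,\tau^{-1},\qquad
|T_{1\perp}|\lesssim\kappa\ep^3\tau^{-3/2},\qquad
|T_{\perp\perp}|\lesssim\kappa\ep^5\tau^{-2}.
\label{T}
\end{equation}

We use the following known fact. On a bounded Lipschitz domain, a bounded vector
field $f$ with zero resultant and zero torque is the divergence of a symmetric
tensor in $W_0^{1,4}$. This tensor is continuous, vanishes on the boundary and is
bounded by $C\sup|f|$.\footnote{Bogovski\u\i's theorem (Galdi, 2011:
Theorem~III.3.3) solves the divergence equation in $W_0^{j+1,4}$, with bounds, for
data of zero mean in $W_0^{j,4}$. With summation over repeated indices, solve
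$\partial_jA_{ij}=f_i$, and then $\partial_kC_{ijk}=A_{ij}-A_{ji}$ with $C$
antisymmetric in $i,j$. The tensor is
$A_{ij}-\frac12\partial_k(C_{ijk}-C_{ikj}-C_{jki})$. For a general theory see Isett
\textit{et al.}, 2025.}

Work in the variables $(X,y)$, in which $\mathcal M$ does not depend on $\ep$. Put
\[
T_{11}=\ep^{-4}\tilde T_{11},\quad T_{1\perp}=\ep^{-2}\tilde T_{1\perp},\quad
T_{\perp\perp}=\tilde T_{\perp\perp},\qquad f=-(\ep^2b_1g,\ b_\perp g).
\]
The equation becomes $\dv\tilde T=f$. With $A=\kappa\ep^5$ we have
$|f_1|\lesssim A\tau^{-3}$ and $|f_\perp|\lesssim A\tau^{-5}$. Also
$\int f_\perp=0$, because $F=De$.

Let $\mathsf L=\operatorname{diag}(4,2,2)$ and
$\mathcal D=\{1<X<16,\ 30X<|y|^2<70X\}$. For a fixed large $n_0$, the support of $f$
is covered by the following subsets of $\mathcal M$: the domains
$\mathsf L^n\mathcal D$ with $n\ge n_0$, their mirror images in $X=0$, and
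$\mathcal M\cap\{|X|<4^{n_0+1}\}$. Number them from left to right by
$i\in\mathbb Z$, and split $f=\sum f^i$ by a partition of unity in $X$. In the
overlap of the domains $i$ and $i+1$ we shall place a field $h^i$ with the same
resultant and torque as $\sum_{j\le i}f^j$. These six moments are absolutely
convergent integrals, of size $O(A)$. Since $\int f_\perp=0$, the transverse
resultant is even $O(A\tau^{-3})$, where $\tau$ is evaluated in the overlap.

The substitution
\[
f(x)=64^{-n}\,\mathsf L^nf'(\mathsf L^{-n}x),\qquad
\tilde T(x)=64^{-n}\,\mathsf L^nT'(\mathsf L^{-n}x)\,\mathsf L^n
\]
preserves the equation and reduces the $n$th domain to a fixed one. In passing
from $f$ to $f'$, the axial resultant and axial torque are unchanged, the
transverse resultant is multiplied by $2^n$, and the transverse torque by
$2^{-n}$. As $\tau\asymp4^n$, all the rescaled moments are $O(A)$. We can thus take
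for the rescaled $h^i$ a combination of six fixed fields, of size $O(A)$. The
rescaled $f^i$ is also $O(A)$. Now $f^i+h^{i-1}-h^i$ has no resultant and no torque,
so it is the divergence of a tensor with $|T'|\lesssim A$. The three kinds of
components of the corresponding $\tilde T$ are $O(A4^{-n})$, $O(A8^{-n})$ and
$O(A16^{-n})$. In the sum over $i$ the $h^i$ cancel, and \eqref{T} follows.

\subsection*{The inner edge}

For $u$ to be continuous, the amplitude $\delta$ of the fluctuations must tend to
zero at the border of the potential region. We arrange this along a stream surface
of $b$.

For $3/4\le\varrho\le9/2$, let $s(x)$ be the distance from the axis at which the
streamline of $b$ through $x$ crosses $x_1=0$. The bound \eqref{b} and its
analogues for derivatives are integrable in $x_1$. Hence $s$ is well defined and
smooth, and
\begin{equation}
b\cdot\nabla s=0,\qquad \|s-\varrho\|_{C^2}\lesssim\ep^4,\qquad
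|\partial_1s|+|\nabla\partial_1s|\lesssim\ep^4\tau^{-2}.
\label{s}
\end{equation}
The last bound follows from the first two and \eqref{b}. Let $Z$ be the exterior of
the stream tube $s=1$.

Choose $\beta(s)$ equal to $(s-1)_+^3$ for $s\le3$, smooth for $s>1$ and zero for
$s\ge4$. With $B=b\otimes e_\varrho-e_\varrho\otimes b$, define the continuous
solenoidal pair
\[
w_2=-\kappa\ep^3\,\mathcal W\bigl(\tau^{-3}\beta(s),B\bigr),\qquad
\Sigma_2=-\kappa\ep\,\mathcal A\bigl(\tau^{-2}\beta(s),B\bigr).
\]
By \eqref{s}, $B\nabla s=(\partial_\varrho s)\,b$ exactly. The term of $\mathcal A$
containing $\beta''$ is therefore
$\tau^{-2}\beta''(\partial_\varrho s)^2\,b\otimes b$, which contributes nothing to
$\alpha_1$ or $\alpha_2$.

Write $\Delta_s=s-1$. All other terms of $\mathcal A$ carry a factor $\beta$ or
$\beta'$. In them we may replace $b$ and $t$ by $e$, and discard $\partial_1s$ and
its derivatives, at the cost of an error $O(\ep^4\tau^{-4}\Delta_s^2)$. For $b=e$
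one has
\[
\mathcal A_{11}=\partial_\varrho^2\psi+\frac2\varrho\,\partial_\varrho\psi,\qquad
\mathcal A_{1\perp}=-\partial_1\Bigl(\partial_\varrho\psi+\frac\psi\varrho\Bigr)
e_\varrho,\qquad
\mathcal A_{\perp\perp}=\partial_1^2\psi\;e_\varrho\otimes e_\varrho .
\]
So the other terms contribute to these three components respectively
\[
\tau^{-2}\beta'\,\bigl(2/\varrho+O(\ep^4)\bigr),\qquad
O(\ep^2\tau^{-3}\Delta_s^2),\qquad O(\ep^4\tau^{-4}\Delta_s^2).
\]
In the same way,
\[
\mathcal W=\tau^{-3}\bigl(\beta'\,\partial_\varrho s\;b+\beta\,e/\varrho\bigr)
+O(\ep^2\tau^{-4}\Delta_s^3).
\]

\subsection*{End of the proof of Theorem~\ref{t:drag}}

The field of states
\[
z=\bigl(b+w_1+w_2-G,\ \ \Sb(b)+\Sigma_1+\Sigma_2+T\bigr)
\]
is bounded, continuous and solenoidal in $\Omega$. Outside $Z$ it equals
$(b,\Sb(b))$. By \eqref{slope} and \eqref{b}, the direction $t=b/|b|$ satisfies
$|t-V|\lesssim\ep^2N^{-1/2}$ for $\varrho\ge2$, and $|t-e|\lesssim\ep^4\tau^{-2}$ in
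$Z$. The preceding estimates give the following sizes for the numbers \eqref{four}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $k$ & $m$ & $\alpha_1$ & $\alpha_2$\\ \hline
$(w_1,\Sigma_1)$ & $k_1$ & $\ep^2k_1/N$ & $\ep^2k_1N^{-1/2}$ & $\ep^4k_1/N$\\
$(w_2,\Sigma_2)$ & $\kappa\ep\,\tau^{-2}\Delta_s$ &
$\kappa\ep^3\tau^{-3}\Delta_s^2$ & $\kappa\ep^3\tau^{-3}\Delta_s^2$ &
$\kappa\ep^5\tau^{-4}\Delta_s^2$\\
$(-G,T)$ & $\kappa\ep\,\tau^{-1}$ & $\kappa\ep^3\tau^{-2}$ &
$\kappa\ep^3\tau^{-3/2}$ & $\kappa\ep^5\tau^{-2}$
\end{tabular}
\end{center}

Each entry bounds the absolute value, up to a constant. In the first row for
$\varrho>2$, and in the second row for $1<s\le3$, the numbers $k$ and $m$ are also
positive and comparable to their entries. These two regions cover $Z$.

Contributions of unknown sign occur in two places. For $3\le s\le4$ we have
$q\asymp1/\tau$ and $k_1\asymp\kappa\tau^{-2}$. In $\mathcal M$ we have
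$k_1\asymp\kappa/\tau$. In both places $N\asymp\tau$, and the entries of the
additional row are $O(\ep)$ times those of the first.

Adding the rows, and using $k_1\le\kappa/N$, we find throughout $Z$ that $k,m>0$ and
\[
\frac mk\lesssim\frac{\ep^2}{\tau+\varrho^2},\qquad
k^2\lesssim\frac{\kappa}{\ep^2}\,m,\qquad
\alpha_1\lesssim\ep\sqrt{km},\qquad \alpha_2\lesssim\ep^2m .
\]
Thus \eqref{crit} holds, and by Lemma~\ref{l:cap} the state $z$ is
$(t,2\delta)$-admissible in $Z$. The function $\delta=\sqrt{m/k}$ is continuous, and
\[
\delta\lesssim\ep\,(\tau+\varrho^2)^{-1/2}\ \hbox{ in }Z,\qquad
\delta\lesssim\ep\,(s-1)^{1/2}\ \hbox{ near }\partial Z .
\]
Also $\bigl|r-|b|\bigr|\lesssim k\lesssim\delta^2$.

Lemma~\ref{l:nash} now gives a field $u$ in $Z$ with $|u-b|\lesssim\delta$. Put $u=b$
in the rest of $\overline\Omega$. Then $u$ is continuous, and $\dv u=0$,
$\dv\Sb(u)=0$ in $\Omega$. With $p=\frac12(1-|u|^2)$ it is a conservative flow
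satisfying (i). It coincides with $b$ near the body, so the force is $De$ by
\eqref{F} and the choice of $\mu$. The bounds on $\delta$ and $b-e$ give (ii). Finally
$|u-e-v_0|\le C\ep+C_{\ep,\ell}\,\kappa$, which gives (iii). A dilation restores the
size of the body and multiplies the force by a positive constant. \hfill$\square$

\section{Conclusion}
\label{s:conclusion}

The early arguments for a vanishing drag have different ranges of validity. Euler's
hypothesis that the fluid recovers its velocity is sufficient in the plane and around
an axis. In space, Borda's argument applies to flows which decay much more slowly than
a balance over spheres would allow, down to $o(|x|^{-1/2})$ or $L^4$. It goes no
further among continuous conservative flows. At the critical rate a disturbance can
spread over a paraboloid and fade away uniformly while carrying a finite flux of live
force. The work of the drag is then exported to infinity and nothing is dissipated. By
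Theorem~\ref{t:sym}, such a flow cannot be axisymmetric, even if the body is a sphere.

The counterexample has three limitations. Its drag is small. Its decaying disturbance
is present upstream as well as downstream. Outside a stream tube it is a continuous
weak solution, for which we prove no further regularity. Theorems~\ref{t:sym} and
\ref{t:rate} apply to all classical solutions, but we do not know whether a $C^1$ flow
in three dimensions can tend to a uniform stream and still exert a drag.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Chae, D., and P. Constantin, 2015, Remarks on a Liouville-type theorem for
Beltrami flows, Int. Math. Res. Not.; arXiv:1407.7303.
\item Chae, D., and R. Shvydkoy, 2013, Arch. Ration. Mech. Anal. \textbf{209}, 999.
\item Choffrut, A., and L. Sz\'ekelyhidi Jr., 2014, SIAM J. Math. Anal. \textbf{46},
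4060; arXiv:1401.4301.
\item Coifman, R., and C. Fefferman, 1974, Studia Math. \textbf{51}, 241.
\item Constantin, P., W. E, and E. S. Titi, 1994, Comm. Math. Phys. \textbf{165}, 207.
\item De Lellis, C., and H. Kwon, 2022, Anal. PDE \textbf{15}, 2003.
\item De Lellis, C., and L. Sz\'ekelyhidi Jr., 2009, Ann. of Math. \textbf{170}, 1417;
2013, Invent. Math. \textbf{193}, 377.
\item Duchon, J., and R. Robert, 2000, Nonlinearity \textbf{13}, 249.
\item Enciso, A., J. Pe\~nafiel-Tom\'as, and D. Peralta-Salas, 2025, Steady 3d Euler
flows via a topology-preserving convex integration scheme, arXiv:2501.13632.
\item Finn, R., and D. Gilbarg, 1957, Acta Math. \textbf{98}, 265.
\item Galdi, G. P., 2011, \textit{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}, 2nd ed. (Springer).
\item Grimberg, G., W. Pauls, and U. Frisch, 2008, Genesis of d'Alembert's paradox and
analytical elaboration of the drag problem, Physica D \textbf{237}, 1878;
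arXiv:0801.3014.
\item Gromov, M., 1986, \textit{Partial Differential Relations} (Springer).
\item Hamel, F., and N. Nadirashvili, 2019, Arch. Ration. Mech. Anal. \textbf{233}, 599.
\item Isett, P., 2022, Arch. Ration. Mech. Anal. \textbf{244}, 1223.
\item Isett, P., Y. Mao, S.-J. Oh, and Z. Tao, 2025, arXiv:2509.04617.
\item Kuiper, N. H., 1955, Indag. Math. \textbf{17}, 545.
\item Lagally, M., 1922, Z. Angew. Math. Mech. \textbf{2}, 409.
\item Landau, L. D., and E. M. Lifshitz, 1987, \textit{Fluid Mechanics}, 2nd ed.
(Pergamon).
\item Levinson, N., 1946, Ann. of Math. \textbf{47}, 704.
\item Li, Y., S. Lin, G. S. Weiss, and C. Xie, 2026, Complete rigidity at infinity and
existence of the Levinson cavity, arXiv:2608.18913.
\item Nadirashvili, N., 2014, Geom. Funct. Anal. \textbf{24}, 916; arXiv:1403.1414.
\item Nash, J., 1954, Ann. of Math. \textbf{60}, 383.
\item Quan, H., and G. L. Eyink, 2022, Onsager theory of turbulence, the
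Josephson--Anderson relation, and the d'Alembert paradox, arXiv:2206.05326; 2025,
Weak-strong uniqueness and the d'Alembert paradox, arXiv:2502.00993.
\item Serrin, J., 1959, Mathematical principles of classical fluid mechanics, in
\textit{Handbuch der Physik} VIII/1 (Springer).
\item Stein, E. M., 1993, \textit{Harmonic Analysis} (Princeton University Press).
\item Taylor, G. I., 1928, Proc. R. Soc. Lond. A \textbf{120}, 13.
\end{list}

\end{document}
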